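\documentclass[aps,pra,11pt]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Intrinsically interaction-free evolving states of a bipartite system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interaction-free evolving (IFE) states are defined relative to a prescribed splitting of the Hamiltonian into free and interaction parts. We derive characteristic equations, involving the total Hamiltonian only, for the pure and mixed states that are IFE for at least one time-independent splitting. They hold in any dimension and for any self-adjoint Hamiltonian. We then prove that a state whose two subsystems stay uncorrelated is always of this kind, provided the tails of its energy distribution are lighter than Poissonian. The tail condition is sharp, and the conservation of a nonzero amount of entanglement does not suffice. For a spin star with arbitrary frequencies and couplings we construct all the pure states in which the central spin remains unentangled.
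\end{abstract}

\maketitle

\section{Introduction}

Let two quantum systems $A$ and $B$, with separable Hilbert spaces $\mathcal H_A$ and $\mathcal H_B$, evolve under a time-independent self-adjoint Hamiltonian, customarily written as
\begin{equation}\label{H}
H=H_A+H_B+H_I=H_0+H_I .
\end{equation}
The coupling normally builds up correlations between $A$ and $B$, but interference may prevent this, as in Dicke's subradiance \cite{dicke}. Napoli, Guccione, Messina and Chru\'sci\'nski \cite{ife} call subradiant any state in which the subsystems remain statistically independent and exchange no energy. They also introduced the interaction-free evolving (IFE) states, on which $H$ and $H_0$ generate the same motion, and characterized the pure ones by $(H_I-\alpha)H_0^n\ket\psi=0$ for some real $\alpha$ and all $n\ge0$. Later work gave the corresponding equation for density operators \cite{ife2}, related the existence of pure IFE states to Shemesh's criterion \cite{ife2,shemesh}, and treated time-dependent Hamiltonians \cite{ifetd}.

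All these criteria test a given $H_0$. The splitting (\ref{H}), however, is not fixed by the dynamics, since any local term can be moved from $H_I$ to $H_0$. The issue arises already for decoherence-free subspaces \cite{lidar}, where the environment evolves under a shifted Hamiltonian. Militello \emph{et al.} \cite{gife} therefore defined generalized IFE (GIFE) states, which evolve under some local Hamiltonians, possibly time dependent. They proved that in finite dimension a pure state is GIFE iff its Schmidt coefficients are conserved. For product states, time-dependent effective generators had been obtained by Durt \cite{durt}.

These results do not tell when the effective Hamiltonians can be chosen constant. If they cannot, the interaction still acts as a time-dependent drive, although it leaves no trace in the amount of entanglement. Constant effective Hamiltonians are known for special structures, such as the models constructed in Ref.~\cite{gife} and the scar towers of Ref.~\cite{odea}, whose levels are forced by locality to be equally spaced. Limits on exact autonomous driving have been derived under different hypotheses in Ref.~\cite{woods}.

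The main results of this paper are two. Theorem~\ref{T1} gives the characteristic equations of the pure and mixed states that are IFE for \emph{some} time-independent splitting. It needs no candidate $H_0$ and no assumption on dimensions or domains. Theorem~\ref{T2} shows that these equations are automatically satisfied when the subsystems stay uncorrelated, under a sharp condition on the energy distribution which always holds in finite dimension. Theorem~\ref{T3} shows that nothing similar is true for entangled states, so that our class is strictly smaller than the GIFE class. Finally, we use Theorem~\ref{T2} to find all the pure states of a fully non-homogeneous spin star that remain factorized.

\section{Intrinsically IFE states}

We write $\rho(t)=e^{-iHt}\rho\,e^{iHt}$, and $\rho_A(t)$, $\rho_B(t)$ for its marginals.

\begin{Definition}
A density operator $\rho$ is intrinsically IFE if there are time-independent self-adjoint operators $K_A$ on $\mathcal H_A$ and $K_B$ on $\mathcal H_B$ such that
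\begin{equation}\label{def}
\rho(t)=e^{-iKt}\rho\,e^{iKt},\qquad e^{-iKt}=e^{-iK_At}\otimes e^{-iK_Bt},
\end{equation}
for all real $t$.
\end{Definition}
The IFE states of Ref.~\cite{ife} are those for which $K=H_0$ is an admissible choice.

Take $n$ copies of the system. For permutations $\kappa,\eta$ of $n$ objects, let $P^A_\kappa$ permute the factors $\mathcal H_A$ and $P^B_\eta$ the factors $\mathcal H_B$, and put
\begin{equation}
I_{\kappa\eta}(t_1,\dots,t_n)=\Tr\big[\big(\rho(t_1)\otimes\cdots\otimes\rho(t_n)\big)P^A_\kappa P^B_\eta\big].
\end{equation}
At equal times these are the standard local unitary invariants \cite{lu}. If (\ref{def}) holds, a common shift of the times acts on all copies by the same local unitary, and therefore
\begin{equation}\label{char}
I_{\kappa\eta}(t_1+s,\dots,t_n+s)=I_{\kappa\eta}(t_1,\dots,t_n)
\end{equation}
for all $n,\kappa,\eta$ and all real $t_j,s$.

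Let us now assume (\ref{char}) and derive (\ref{def}). Fix a strictly positive continuous probability density $w$ and define
\begin{equation}
R_A(s)=\int w(t)\,\rho_A(t+s)\,dt ,
\end{equation}
and $R_B(s)$ likewise. These operators are positive, of trace class, and norm continuous in $s$. The kernel of $R_A(s)$ is $\bigcap_t\mathrm{Ker}\,\rho_A(t)$, which does not depend on $s$. Only the continuous family $\rho(t)$ is used below, so we may discard the kernels and set $K_A$, $K_B$ equal to zero on them at the end. Thus $R_A(s)$ and $R_B(s)$ are injective, and their eigenvalues are isolated and of finite multiplicity.

\emph{First step: every time shift is implemented by a local unitary.} We adapt the classical argument that invariants separate the orbits of a compact group; see Ref.~\cite{regts} for related results in Hilbert space. Fix $s$. The trace of $R_A(s)^k$ is an integral of an invariant with $\kappa$ a $k$-cycle and $\eta$ the identity, so it equals the trace of $R_A(0)^k$. Hence the two operators have the same eigenvalues and multiplicities, and $R_A(s)=u_AR_A(0)u_A^\dagger$ with $u_A$ unitary. Define $u_B$ in the same way and put
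\[
\rho'(t)=u^\dagger\rho(t+s)u,\qquad u=u_A\otimes u_B .
\]
The families $\rho(t)$ and $\rho'(t)$ have the same invariants, and the same averaged marginals $R_A=R_A(0)$ and $R_B=R_B(0)$.

Let $\Gamma$ be the group of pairs of unitaries $(g_A,g_B)$ commuting with $R_A$ and $R_B$ respectively, acting as $g=g_A\otimes g_B$. It is a countable product of finite-dimensional unitary groups, hence compact. Let $Y_1,\dots,Y_n$ be operators supported on finitely many joint eigenspaces of $R_A$ and $R_B$. With $dg$ the Haar measure,
\begin{equation}\label{mom}
\int_\Gamma\prod_{j=1}^n\Tr\big[g\rho(t_j)g^\dagger Y_j\big]\,dg
=\Tr\big[\big(\rho(t_1)\otimes\cdots\otimes\rho(t_n)\big)Z\big],
\end{equation}
where $Z=\int_\Gamma\bigotimes_j(g^\dagger Y_jg)\,dg$ commutes with every $g^{\otimes n}$. By Schur--Weyl duality, applied to each factor of $\Gamma$, the operator $Z$ is a finite linear combination of terms
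\[
(Q^A_1\otimes\cdots\otimes Q^A_n)P^A_\kappa\;(Q^B_1\otimes\cdots\otimes Q^B_n)P^B_\eta ,
\]
where the $Q$'s are eigenprojections of $R_A$ and $R_B$. Each $Q^A$ is a norm limit of polynomials in $R_A$. Inserting one factor $R_A$ in the trace amounts to adding one copy $\rho(t)$, with its $B$ part traced out, and integrating against $w(t)$. The same is true for $B$. Consequently (\ref{mom}) is a limit of linear combinations of integrals of invariants, and it is unchanged when $\rho(t)$ is replaced by $\rho'(t)$.

Let $t$ run through the rationals, and let $Y$ run through a countable set of Hermitian operators of the above type, of norm at most one, which separates density operators. The numbers $\Tr[g\rho(t)g^\dagger Y]$ define a continuous map from $\Gamma$ to the compact cube $[-1,1]^{\mathbb N}$, and $\rho'$ defines a second such map. The two images of the Haar measure have the same moments, so they coincide by the Stone--Weierstrass theorem. Their supports are the ranges of the two maps. Hence some $g\in\Gamma$ satisfies $g\rho(t)g^\dagger=\rho'(t)$ for rational $t$, and by continuity for all $t$. The local unitary $ug$ maps $\rho(t)$ to $\rho(t+s)$ for every $t$.

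\emph{Second step: these unitaries can be chosen to form a continuous group.} Consider
\[
G=\{(s,g_A,g_B):\ g\rho(t)g^\dagger=\rho(t+s)\ \text{for all }t\}.
\]
This is a closed subgroup of $\mathbb R\times U(\mathcal H_A)\times U(\mathcal H_B)$, with the strong topology on the unitary groups. By the first step, its projection onto $\mathbb R$ is surjective.

The projection is also proper. Take elements $(s_k,g_{A,k},g_{B,k})$ of $G$ with $s_k\to s$, and a unit vector $e$ with $R_A(0)e=re$. Since $g_{A,k}R_A(0)g_{A,k}^\dagger=R_A(s_k)$,
\[
\|(R_A(s)-r)g_{A,k}e\|\le\|R_A(s)-R_A(s_k)\|\to0 .
\]
As $r$ is an isolated eigenvalue of $R_A(s)$ of finite multiplicity, a subsequence of $g_{A,k}e$ converges to a vector of that eigenspace. By a diagonal argument, a subsequence of $g_{A,k}$ converges strongly to an isometry. This isometry maps each eigenspace of $R_A(0)$ onto the eigenspace of $R_A(s)$ with the same eigenvalue, since their dimensions agree, so it is unitary. The same applies to $g_{B,k}$.

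Thus $G$ is locally compact and $\sigma$-compact, and by the open mapping theorem $\mathbb R$ is a topological quotient of $G$. We now use the lifting theorem for locally compact groups \cite{mz}: if $N$ is a closed normal subgroup of such a group $G$, every continuous one-parameter subgroup of $G/N$ is the image of one of $G$. It provides a continuous homomorphism $s\mapsto(s,g_A(s),g_B(s))\in G$. By Stone's theorem $g_A(s)=e^{-iK_As}$ and $g_B(s)=e^{-iK_Bs}$, which is (\ref{def}). We have established

\begin{Theorem}\label{T1}
Let $H$ be any self-adjoint operator on $\mathcal H_A\otimes\mathcal H_B$. A pure or mixed state is intrinsically IFE iff it satisfies Eqs.~(\ref{char}).
\end{Theorem}

For pure states the equations take a simpler form. Let $T(t,t')=\Tr_B\ket{\psi(t)}\bra{\psi(t')}$.

\begin{Corollary}\label{C1}
A vector $\ket\psi$ is intrinsically IFE iff, for every $n$, the function
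\begin{equation}\label{pure}
\Tr\big[T(t_1,t_1')\cdots T(t_n,t_n')\big]
\end{equation}
is invariant under a common shift of its $2n$ arguments.
\end{Corollary}

Indeed, write $P^A_\kappa P^B_\eta=P^A_{\kappa\eta^{-1}}(P^A_\eta P^B_\eta)$ and let the last factor permute the kets. Then $I_{\kappa\eta}$ becomes a product of traces (\ref{pure}), one for each cycle of $\kappa\eta^{-1}$, and sufficiency follows from Theorem~\ref{T1}. Conversely, (\ref{def}) gives $\ket{\psi(t)}=\zeta(t)e^{-iKt}\ket\psi$ with a continuous phase factor $\zeta$. The identity $\langle\psi(s)|\psi(s+\tau)\rangle=\langle\psi|\psi(\tau)\rangle$ yields $\zeta(s+\tau)=\zeta(s)\zeta(\tau)$ for all $s$ and small $\tau$. So $\zeta(t)=e^{-i\alpha t}$, and $\alpha$ can be absorbed in $K_A$. A shift by $s$ then conjugates every $T(t,t')$ by $e^{-iK_As}$, which leaves (\ref{pure}) unchanged.

When all the times coincide, (\ref{pure}) is $\Tr\rho_A(t)^n$. The GIFE conditions of Ref.~\cite{gife} are therefore the equal-time part of Corollary~\ref{C1}.

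In finite dimension the admissible splittings can be computed by linear algebra. Write $\rho(t)=\sum_\omega e^{-i\omega t}\rho_\omega$ with distinct frequencies $\omega$. Equation (\ref{def}) is equivalent to $i\dot\rho(t)=[K,\rho(t)]$, that is, to the linear system
\begin{equation}
[K_A+K_B,\rho_\omega]=\omega\rho_\omega\quad\text{for all }\omega .
\end{equation}
For $K=H_0$ this is equivalent to the criteria of Refs.~\cite{ife,ife2}.

We note that Corollaries 1--3 in the arXiv version of Ref.~\cite{ife}, which we do not use, fail as stated. Take $H_0=\sigma_z\otimes\mathbb I+2\,\mathbb I\otimes\sigma_z$ and $H_I=\ket v\bra v$, with $\ket v$ the uniform superposition of the four eigenvectors of $H_0$. Every vector orthogonal to $\ket v$ and $H_0\ket v$ lies in $\mathrm{Ker}\,H_I\cap\mathrm{Ker}\,[H_0,H_I]$. Yet $H_0$ and $H_I$ have no common eigenvector, so there is no pure IFE state, while the mixed state $\mathbb I/4$ is IFE.

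\section{IFE product states}

Suppose that the subsystems remain uncorrelated during some open time interval,
\begin{equation}\label{prod}
\rho(t)=\rho_A(t)\otimes\rho_B(t).
\end{equation}
Each of them then moves in the mean field of the other, which in general depends on time. We show that its effect on the state can nevertheless be reproduced by a constant Hamiltonian.

\begin{Definition}
A state $\rho$ has sub-Poissonian energy tails if $\Lambda(r)=\Tr(\rho\,e^{r|H|})$ is finite for every $r\ge0$ and
\begin{equation}\label{tail}
\liminf_{r\to\infty}\frac{\ln\big(1+\ln\Lambda(r)\big)}{r}=0 .
\end{equation}
\end{Definition}
This covers all states of a bounded Hamiltonian and all states of bounded energy. It also covers the case in which the probability of $|H|>E$ is $O(\exp(-E^{1+\epsilon}))$ for some $\epsilon>0$, because $\ln\Lambda$ then grows at most polynomially. For a Poisson distribution of the energy, the limit in (\ref{tail}) equals the level spacing.

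Assume (\ref{prod}) and (\ref{tail}). The argument borrows the use of entire functions from the decomposition theory of probability laws \cite{linnik}. For complex $z$ define
\[
\rho(z)=\big(e^{-iHz}\rho^{1/2}\big)\big(e^{-iH\bar z}\rho^{1/2}\big)^\dagger .
\]
Both factors are entire Hilbert--Schmidt valued functions, with squared norm at most $\Lambda(2|\mathrm{Im}\,z|)$. Hence $\rho(z)$ and its partial traces are entire in trace norm, and their trace norms are at most $\Lambda(2|\mathrm{Im}\,z|)$. By the identity theorem, (\ref{prod}) holds for all complex times.

For $\bm z\in\mathbb C^n$ let
\[
F_A(\bm z)=\Tr[\rho_A(z_1)\cdots\rho_A(z_n)],
\]
and define $F_B$ and $F$ in the same way from $\rho_B$ and $\rho$. Then $F=F_AF_B$. Put $\bm 1=(1,\dots,1)$. Unitarity of the global evolution gives $F(\bm z+s\bm 1)=F(\bm z)$ for real $\bm z$ and $s$, and therefore for complex ones. So
\begin{equation}\label{key}
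F_A(\bm z+s\bm 1)\,F_B(\bm z+s\bm 1)=F(\bm z).
\end{equation}
We claim that each factor is separately independent of $s$.

Fix $\bm z$ with $F(\bm z)\neq0$ and let $c=\max_j|\mathrm{Im}\,z_j|$. By (\ref{key}) the first factor has no zeros as a function of $s$, so it equals $e^{f(s)}$ with $f$ entire. Both factors are bounded in modulus by $\Lambda(2|\mathrm{Im}\,s|+2c)^n$. The first bound controls $\mathrm{Re}\,f$ from above and the second, through (\ref{key}), from below:
\begin{equation}\label{ref}
|\mathrm{Re}\,f(s)|\le n\ln\Lambda(2|\mathrm{Im}\,s|+2c)+\big|\ln|F(\bm z)|\big| .
\end{equation}
The formula $f'(s)=\pi^{-1}\int_0^{2\pi}\mathrm{Re}\,f(s+e^{i\theta})\,e^{-i\theta}d\theta$ then gives
\[
m(y):=\sup_{|\mathrm{Im}\,s|\le y}|f'(s)|\le C\big[1+\ln\Lambda(2y+2c+2)\big],
\]
with $C$ independent of $y$. By (\ref{tail}) there is a sequence $y_k\to\infty$ with $\limsup_k m(y_k)^{1/y_k}\le1$. For $|\mathrm{Im}\,s|<y_k$, Hadamard's three-lines theorem yields
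\[
|f'(s)|\le m(0)^{1-|\mathrm{Im}\,s|/y_k}\;m(y_k)^{|\mathrm{Im}\,s|/y_k}.
\]
Letting $k\to\infty$ we get $|f'|\le m(0)$ in the whole plane, so $f'$ is constant. By (\ref{ref}), $\mathrm{Re}\,f$ is bounded on the real axis, and the constant must be imaginary. Thus
\begin{equation}\label{lam}
F_A(\bm z+s\bm 1)=e^{i\lambda(\bm z)s}F_A(\bm z),\qquad\lambda(\bm z)\in\mathbb R .
\end{equation}

It remains to exclude the phase. Since $F(\bm 0)=\Tr\rho^n>0$, Eq.~(\ref{lam}) holds on a complex ball around the origin. On that ball $\lambda=-i\sum_j\partial_jF_A/F_A$ is holomorphic and real, hence constant. At $\bm z=\bm 0$ and real $s$, the left side of (\ref{lam}) is $\Tr\rho_A(s)^n>0$, so the constant is zero. Therefore $\sum_j\partial_jF_A$ vanishes on the ball, and so everywhere. This proves the claim for $F_A$, and the proof for $F_B$ is identical.

For a product state, $I_{\kappa\eta}$ is a product of functions $F_A$, one for each cycle of $\kappa$, and of functions $F_B$, one for each cycle of $\eta$. Equations (\ref{char}) thus hold, and Theorem~\ref{T1} gives

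\begin{Theorem}\label{T2}
A pure or mixed state with sub-Poissonian energy tails which remains a product during an open time interval is intrinsically IFE. Explicitly, there are time-independent $K_A$ and $K_B$ such that, for all $t$,
\[
\rho(t)=e^{-iK_At}\rho_Ae^{iK_At}\otimes e^{-iK_Bt}\rho_Be^{iK_Bt}.
\]
\end{Theorem}

\begin{Corollary}\label{C2}
If a qubit remains uncorrelated with a finite quantum system, and the total Hamiltonian is time independent, its Bloch vector is at rest or precesses uniformly about a fixed axis.
\end{Corollary}

The zero in (\ref{tail}) cannot be replaced by any positive number. Indeed, take two oscillators and $\nu>0$, and let
\[
H=\nu\,(c_+^\dagger c_++2c_-^\dagger c_-),\qquad c_\pm=(a_A\pm a_B)/\sqrt2 .
\]
Start from the coherent state of amplitude one in both modes $c_\pm$. As always for linear couplings of this type \cite{bs}, it remains a product of coherent states of $A$ and $B$. The amplitude of $A$ is $\alpha(t)=(e^{-i\nu t}+e^{-2i\nu t})/\sqrt2$. Here $\ln\Lambda(r)=e^{\nu r}+e^{2\nu r}-2$, so the limit in (\ref{tail}) is $2\nu$, which is arbitrarily small. However, $\Tr[\rho_A(t)\rho_A(t')]=e^{-|\alpha(t)-\alpha(t')|^2}$ is not a function of $t-t'$, because
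\[
|\dot\alpha(t)|^2=\tfrac12\nu^2(5+4\cos\nu t)
\]
is not constant. The state is therefore not intrinsically IFE.

\section{GIFE states that are not intrinsically IFE}

Theorem~\ref{T2} says that for pure product states of a finite system the equal-time conditions imply all the others. One may ask whether this extends to some nonzero amount of entanglement, or whether Eqs.~(\ref{char}) can at least be truncated at a fixed $n$. One family of examples answers both questions.

Let $\mathcal H_A=\mathbb C^m$ and $\mathcal H_B=\mathbb C^m\otimes\mathbb C^3$, with $m\ge2$. Given positive $p_j$ with unit sum, $x_j\in[0,1]$ and real $\theta_j$, put
\begin{align*}
\ket{\psi(t)}&=\sum_{j=1}^m\sqrt{p_j}\,\ket j\otimes\ket j\ket{b_j(t)},\\
\ket{b_j(t)}&=\sqrt{1-x_j}\,\ket0+\sqrt{x_j}\,\big[\cos(t+\theta_j)\ket1+e^{it}\sin(t+\theta_j)\ket2\big].
\end{align*}
The Schmidt coefficients are $\sqrt{p_j}$ at all times. Moreover $T(t,t')$ is diagonal with entries $p_jk_j$, where, with $\tau=t-t'$,
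\begin{equation}\label{kj}
k_j=\langle b_j(t')|b_j(t)\rangle=1-x_j+\frac{x_j}2\big[(1+e^{i\tau})\cos\tau+(1-e^{i\tau})\cos(t+t'+2\theta_j)\big].
\end{equation}
If $\sum_jp_jx_je^{2i\theta_j}=0$, then $\langle\psi(t')|\psi(t)\rangle$ depends on $\tau$ only. In that case the maps $\ket{\psi(t)}\mapsto\ket{\psi(t+s)}$ extend to a continuous unitary group on the span of the trajectory. Its generator, extended by zero, is a time-independent $H$ with $\ket{\psi(t)}=e^{-iHt}\ket{\psi(0)}$. Both choices below satisfy this condition.

First, for arbitrary $p_j$, take $x_1=p_2$, $x_2=p_1$, $\theta_1=0$, $\theta_2=\pi/2$, and all other $x_j=0$. At $\tau=\pi$ we have $k_j=1-x_j+x_j\cos(t+t'+2\theta_j)$. Then $\Tr\,T(t,t')^2$ contains the harmonic $p_1^2p_2^2\cos2(t+t')$, and Corollary~\ref{C1} is violated.

Second, take $p_j=1/m$, $x_j=1$ and $\theta_j=\pi j/m$. After a shift by $s$, a product of $n$ factors (\ref{kj}) is a trigonometric polynomial of degree at most $n$ in $2s+2\pi j/m$, with coefficients independent of $j$. The sum over $j$ removes all harmonics whose order is not a multiple of $m$. So (\ref{pure}) is shift invariant for $n<m$, and hence so is every $I_{\kappa\eta}$ with $n<m$. On the other hand, at $\tau=\pi$,
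\[
\Tr\,T(t,t')^m=m^{-m}\sum_j\cos^m(t+t'+2\pi j/m)
\]
contains the harmonic $\cos m(t+t')$. We conclude:

\begin{Theorem}\label{T3}
(a) For every finite set of at least two nonzero Schmidt coefficients, there are a finite-dimensional Hamiltonian and a GIFE state with these coefficients which is not intrinsically IFE.

(b) For every $m\ge2$, there are a finite-dimensional Hamiltonian and a GIFE state which satisfies Eqs.~(\ref{char}) for all $n<m$ but is not intrinsically IFE.
\end{Theorem}

The two classes differ already for two qubits. Let $H=J\,\vec\sigma_A\cdot\vec\sigma_B+\omega(\sigma_z^A+\sigma_z^B)$ have four distinct levels. Superpose the singlet, with amplitude $0<c<1$, and a state $\ket\chi\ket\chi$, where $\ket\chi$ is not an eigenvector of $\sigma_z$. The state keeps this form up to phases, and the determinant of its coefficient matrix has constant modulus $c^2/2$, so it is GIFE. All four levels are populated, so its trajectory spans $\mathbb C^4$. If it were intrinsically IFE, $H$ itself would be a sum of local terms, which is false since $J\ne0$.

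\section{IFE product states of a fully non-homogeneous spin star system}

Let $A$ be a central spin and $B$ a bath of $N$ spins, with
\begin{equation}\label{star}
H_0=\omega_0\sigma_z+\sum_{i=1}^N\omega_i\sigma_z^{(i)},\qquad
H_I=\sum_{i=1}^N\gamma_i\big(\sigma_+\sigma_-^{(i)}+\sigma_-\sigma_+^{(i)}\big).
\end{equation}
We take $\gamma_i>0$, since phases can be removed by rotating the bath spins about $z$, and we write $\delta_i=\omega_i-\omega_0$. Reference~\cite{ife} treats equal bath frequencies. In that case the dark states, whose central spin is polarized along $z$, are well understood \cite{dark}, and related states have been studied in transverse fields \cite{tilt}. Here the frequencies are arbitrary. We look for all the pure states that remain factorized between $A$ and $B$, with no ansatz on the motion of either part.

The operator $M=\sigma_z+\sum_i\sigma_z^{(i)}$ is local and commutes with $H$. A state that remains factorized under $H$ therefore does so under $H+\mu M$ for every real $\mu$. Let $\bm n(t)$ be the Bloch vector of the central spin under $H$. Under $H+\mu M$ its squared speed is $|\dot{\bm n}+2\mu\,\bm e_z\times\bm n|^2$, and by Corollary~\ref{C2} this is constant in time for each $\mu$. The coefficient of $\mu^2$ shows that $n_z$ is constant. The coefficient of $\mu$ shows that the azimuthal velocity is constant. Hence the central spin is at rest under $H-\nu M$ for some real $\nu$.

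After a rotation generated by $M$, its state is $\ket\chi=a\ket++b\ket-$ with $a,b\ge0$ and $a^2+b^2=1$. The component of $(H-\nu M)\ket\chi\ket\phi$ along $b\ket+-a\ket-$ must vanish, which reads
\[
\big[2ab(\omega_0-\nu)+X\big]\ket\phi=0,\qquad X=\sum_i\gamma_iY^{(i)},\qquad Y=b^2\sigma_--a^2\sigma_+ .
\]
The eigenvalues of $Y$ are $\pm iab$, so those of $X$ are imaginary. If $ab\ne0$ this forces $\nu=\omega_0$. If $ab=0$ we are free to make the same choice. The component along $\ket\chi$ then shows that the bath evolves under
\[
h=\sum_i\big(\delta_i\sigma_z^{(i)}+ab\gamma_i\sigma_x^{(i)}\big).
\]
Thus $\ket\chi\ket\phi$ remains factorized iff
\begin{equation}\label{W}
Xe^{-iht}\ket\phi=0\quad\text{for all }t .
\end{equation}

Suppose $a=0$. Then $e^{iht}Xe^{-iht}=\sum_i\gamma_ie^{-2i\delta_it}\sigma_-^{(i)}$. So (\ref{W}) requires $\sum_{i\in D}\gamma_i\sigma_-^{(i)}\ket\phi=0$ for each maximal set $D$ of bath spins with equal frequency. As in Ref.~\cite{ife}, the couplings are removed by a diagonal similarity: the solutions are the images under $\prod_i\gamma_i^{-\sigma_z^{(i)}/2}$ of the vectors that have lowest weight in every $D$. The case $b=0$ is symmetric.

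Suppose now $ab\neq0$. Divide the bath into classes $\mathcal C$, putting two spins in the same class when they have the same $|\delta_i|$ and the same $\gamma_i$. Define
\begin{equation}\label{V}
V=\prod_{i:\,\delta_i<0}\big(ab\gamma_i+2|\delta_i|\,Y^{(i)}\big).
\end{equation}
Each factor, as a $2\times2$ matrix, has determinant $a^2b^2(\gamma_i^2+4\delta_i^2)>0$. From $Y\sigma_z+\sigma_zY=0$ and $[Y,\sigma_x]=-\sigma_z$ one finds
\[
V^{-1}XV=X,\qquad V^{-1}hV=\tilde h:=\sum_i\big(|\delta_i|\sigma_z^{(i)}+ab\gamma_i\sigma_x^{(i)}\big).
\]
Both $X$ and $\tilde h$ belong to $\mathfrak d=\bigoplus_{\mathcal C}\mathfrak{sl}_2(\mathbb C)$, the Lie algebra spanned by the total spin components of the classes.

Let us show that the complex Lie algebra $\mathfrak l$ generated by $X$ and $\tilde h$ is all of $\mathfrak d$. In one class, the generators are represented by $\gamma Y$ and $|\delta|\sigma_z+ab\gamma\sigma_x$. The second matrix is real symmetric with distinct eigenvalues, and the first is real with non-real eigenvalues, so they have no common eigenvector. Proper subalgebras of $\mathfrak{sl}_2$ are solvable, and by Lie's theorem they do have a common eigenvector. Hence $\mathfrak l$ projects onto every summand of $\mathfrak d$.

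It follows that the radical of $\mathfrak l$ projects to zero in every summand, so $\mathfrak l$ is semisimple. Each projection is then an isomorphism on one simple ideal of $\mathfrak l$ and vanishes on the others. If two classes corresponded to the same ideal, an automorphism of $\mathfrak{sl}_2$ would map one pair of matrices to the other. Automorphisms are conjugations, so the determinants $a^2b^2\gamma^2$ and $-\delta^2-a^2b^2\gamma^2$ would agree, and the classes would coincide. Distinct classes thus correspond to distinct ideals, and $\mathfrak l=\mathfrak d$.

Let $\mathcal W$ be the space of solutions of (\ref{W}). The space $V^{-1}\mathcal W$ is invariant under $\tilde h$ and annihilated by $X$, so it is a $\mathfrak d$-module. The elements of $\mathfrak d$ that annihilate it form an ideal containing $X$. Since $X$ has a nonzero component in every summand, this ideal is $\mathfrak d$. Hence the vectors of $V^{-1}\mathcal W$ have zero total spin in every class. Conversely, all such vectors are annihilated by $X$ and $\tilde h$, so their images under $V$ solve (\ref{W}). Counting lowest-weight vectors and singlets, we arrive at

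\begin{Theorem}\label{T4}
Up to a rotation generated by $M$, the pure states of the spin star (\ref{star}) that remain factorized are exactly the following.

(i) The states $\ket\pm\ket\phi$ with $\sum_{i\in D}\gamma_i\sigma_\pm^{(i)}\ket\phi=0$ for every $D$. For each sign they form a space of dimension $\prod_D\binom{|D|}{\lfloor|D|/2\rfloor}$. They are IFE with respect to $H_0$.

(ii) The states $(a\ket++b\ket-)\otimes V\ket{\phi_0}$ with $a,b>0$, where $\ket{\phi_0}$ has zero total spin in every class. They exist iff every class has an even number $2q_{\mathcal C}$ of spins. For each $(a,b)$ they then form a space of dimension $\prod_{\mathcal C}\frac1{q_{\mathcal C}+1}\binom{2q_{\mathcal C}}{q_{\mathcal C}}$. They are intrinsically IFE with $K=\omega_0M$.
\end{Theorem}

For example, let $N=2$, $\gamma_1=\gamma_2=\gamma$ and $\delta_1=-\delta_2=\delta>0$. Up to normalization, the states (ii) are
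\begin{equation}\label{dimer}
\big(a\ket++b\ket-\big)\otimes\Big[ab\gamma\big(\ket{{+}{-}}-\ket{{-}{+}}\big)-2\delta\big(a^2\ket{{+}{+}}+b^2\ket{{-}{-}}\big)\Big].
\end{equation}
A similar pairing of opposite detunings is known in driven dissipative spin networks \cite{stannigel}. Since $\omega_0M$ commutes with $H_A$ and $H_B$, the state (\ref{dimer}) exchanges no energy, so it is subradiant in the sense of Ref.~\cite{ife}. On this state $H_I$ acts as $-\delta(\sigma_z^{(1)}-\sigma_z^{(2)})$, which produces a nonzero orthogonal vector. It is therefore not IFE with respect to $H_0$. The inclusion of subradiant states among IFE states, asserted in Ref.~\cite{ife}, thus fails for a fixed splitting. Theorem~\ref{T2} proves it in the intrinsic sense for all states with sub-Poissonian energy tails.

\section{Conclusive remarks}

We have characterized the pure and mixed states that evolve under some pair of time-independent local Hamiltonians, by equations that depend only on the total Hamiltonian. These states lie strictly between the IFE states of a given splitting and the states that evolve under time-dependent local Hamiltonians. For uncorrelated states with sub-Poissonian energy tails the characteristic equations hold automatically. A quantum system can therefore act on another as an exact, correlation-free and truly time-dependent drive only if the total energy distribution violates (\ref{tail}), as it does for coherent states of oscillators. The proofs of Theorems~\ref{T1} and~\ref{T2} apply to any finite number of subsystems, with one permutation for each of them.

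All our statements concern exact evolutions. It remains open how much correlation a finite system must develop in order to produce a prescribed time-dependent drive approximately.

\end{document}
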